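\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\let\bdy\partial

\title{Signed Heights of Knotoids by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linov proved that the height of a knotoid is the sum of its positive and negative heights. We give a simpler proof. By exchanging halves of two disks that meet in a single arc, we show that the least height of a shortcut diagram with algebraic height $n$ is a convex function of $n$. The theorem then follows by parity.
\end{abstract}

\maketitle

\section{Introduction}

Knotoids are Turaev's open-ended analogue of knots \cite{Tur12}. The height of a knotoid counts the strands that separate its two ends, and it has been studied in \cite{Tur12}, \cite{GuKa17}, and \cite{KoTa20}. Linov \cite{Lin20} split this count into a positive and a negative part and showed that one diagram minimizes both. This paper gives a simpler proof of that result.

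\subsection{Knotoids and Heights}

A \emph{knotoid diagram} $K$ is a generically immersed arc in the oriented sphere $S^2$, running from a \emph{tail} $v_0$ to a \emph{head} $v_1$, with an overpass chosen at each double point. Two diagrams represent the same \emph{knotoid} if they are related by isotopies of $S^2$ and by Reidemeister moves in disks that miss the endpoints.

A \emph{shortcut diagram} $(K,a)$ consists of a diagram $K$ and an embedded arc $a$ from $v_0$ to $v_1$, the \emph{shortcut}, whose interior meets $K$ transversely in finitely many points, none of them a crossing. The orientations give each of these points a sign. Let $h_+(K,a)$ and $h_-(K,a)$ be the numbers of positive and negative points. The \emph{height} and the \emph{algebraic height} of $(K,a)$ are
$$h(K,a)=h_+(K,a)+h_-(K,a)\qquad\text{and}\qquad K\cdot a=h_+(K,a)-h_-(K,a).$$

\begin{defn}
The \emph{height} $h(k)$ and the \emph{signed heights} $h_+(k)$ and $h_-(k)$ of a knotoid $k$ are the least values of $h(K,a)$, $h_+(K,a)$, and $h_-(K,a)$. Each is minimized separately over all shortcut diagrams of $k$.
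\end{defn}

\begin{defn}
For $n\in\Z$, the \emph{framed height} $f_k(n)$ is the least value of $h(K,a)$ over the shortcut diagrams of $k$ with $K\cdot a=n$.
\end{defn}

Winding a shortcut once around an endpoint adds one intersection, of whichever sign we like, so $f_k(n)$ is defined for every $n$. The name comes from the \emph{shortcut framings} of \cite[Section 2.5]{Lin20}, which are indexed by the algebraic height.

\subsection{Main Results}

Our goal is the main theorem of \cite{Lin20}.

\begin{thm}[Linov]\label{thm:main}
Every knotoid $k$ in $S^2$ satisfies $h(k)=h_+(k)+h_-(k)$.
\end{thm}

We deduce it in a few lines from the following inequality, which involves only neighboring framings.

\begin{thm}\label{thm:convex}
The framed height is convex: for every knotoid $k$ and every $n\in\Z$,
$$2f_k(n)\leq f_k(n-1)+f_k(n+1).$$
\end{thm}

The proof in \cite{Lin20}, which is the only earlier one we know, uses Turaev's correspondence between knotoids and simple theta-curves. It joins an arbitrary spanning disk to a minimal one by a chain of disks in which neighbors have disjoint interiors. The chain is built by separate surgeries along arcs and along circles, the circle case rests on a lemma about immersed disks, and another lemma controls the signed counts along the chain.

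To prove Theorem~\ref{thm:convex}, we only have to compare two disks whose boundaries cross twice. Once circles are removed, the disks meet in one arc, and exchanging their halves finishes the proof. We need no theta-curves, immersed disks, or chains of disks, and the cut-and-paste argument ignores signs altogether. (Linov's chain also yields a theorem on shift moves between sign sequences, which we do not reprove.)

\begin{rem}
Several ingredients come from earlier work. Computing heights by cutting and pasting disks goes back to Turaev's proof that height is additive \cite{Tur12}, and our use of parity is the counterpart of the rounding step in \cite[Lemma 3.2]{Lin20}. The picture of a knotoid as an arc in a thickened surface is from \cite{GuKa17}; see also \cite{BBHL18}. Lemma~\ref{lem:circles} is a discrete form of the standard exchange argument for least-area disks, as in \cite{MeYa82}. The model for obtaining convexity by cut and paste is the Thurston norm \cite{Thu86}. What we add is the reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:convex}, and hence to a single arc of intersection.
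\end{rem}

\subsection{Organization}

Section~\ref{sec:background} expresses the framed height in terms of disks in a solid torus. Section~\ref{sec:comparing} contains the proofs of both theorems.

\section{Background on Knotoids in a Solid Torus}\label{sec:background}

We work in the piecewise linear category and write $I=[0,1]$. From now on we fix a knotoid $k$ and a diagram $K$ of $k$, and we write $f=f_k$.

\subsection{The Thickened Annulus}

Choose disjoint disks $U_0$ and $U_1$ around $v_0$ and $v_1$, each meeting $K$ in a radius. Removing their interiors from $S^2$ leaves an annulus $F$, and $V=F\times I$ is a solid torus. Any diagram that agrees with $K$ in $U_0\cup U_1$ \emph{lifts}, according to its crossing information, to a properly embedded arc in $V$ with ends on $\bdy F\times\{1/2\}$. Let $e$ be the lift of $K$.

An isotopy of $F$ or of $V$ will always be an ambient isotopy that fixes the boundary pointwise. We use three classical facts.

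\begin{enumerate}
\item[(R)] Two diagrams as above have lifts related by an isotopy of $V$ if and only if they are related by isotopies of $F$ and Reidemeister moves in $F$.
\item[(A)] If two properly embedded arcs joining the two boundary circles of $F$ are homotopic relative to their endpoints, then they are related by an isotopy of $F$.
\item[(D)] Two properly embedded disks in $V$ with the same boundary are related by an isotopy of $V$.
\end{enumerate}

Fact (R) is Reidemeister's theorem for tangles in a thickened surface, and (A) can be found in \cite{FaMa12}. Fact (D) is the usual consequence of Alexander's theorem that spheres in $V$ bound balls \cite{Hat}: push across balls to remove the circles of intersection, innermost first, and then push across the ball between the two disks.

\subsection{Spanning Arcs and Disks}

A \emph{spanning arc} is a properly embedded arc $a\subset F$ from $\bdy U_0$ to $\bdy U_1$ whose endpoints are not on $K$. If it is generic, adding two radii turns it into a shortcut. The algebraic intersection number $K\cdot a$ is unchanged by homotopies of $K\cap F$ that fix its ends, and by homotopies of $a$ that keep its ends in $\bdy F-K$. A loop in $F$ has intersection number with $K$ equal, up to sign, to its winding number. So (A) shows that spanning arcs $a$ and $a'$ with the same endpoints are isotopic whenever $K\cdot a=K\cdot a'$.

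A \emph{disk over $a$} is a properly embedded disk $D\subset V$, transverse to $e$, with $\bdy D=\bdy(a\times I)$. The \emph{weight} $|S|$ of a surface $S\subset V$ is the number of points in $S\cap e$.

\begin{lem}\label{lem:disks}
For every spanning arc $a$, the least weight of a disk over $a$ is $f(K\cdot a)$.
\end{lem}

\begin{proof}
Let $D$ be a disk over $a$. By (D), an isotopy of $V$ carries $D$ to $a\times I$. After a small perturbation, the image of $e$ projects to a diagram $K'$ for which $a$ gives a shortcut of height $|D|$. This diagram represents $k$ by (R), and $K'\cdot a=K\cdot a$ by homotopy invariance. Hence $f(K\cdot a)\leq|D|$.

Conversely, let $(K',a')$ be any shortcut diagram of $k$ with $K'\cdot a'=K\cdot a$. We are free to move this pair by isotopies of $S^2$. Since isotopies can be commuted past Reidemeister moves, we may assume that $K'$ differs from $K$ by Reidemeister moves alone. The moves miss small disks around $v_0$ and $v_1$, in each of which $K'$ and $a'$ are two radii. Expanding these disks onto $U_0$ and $U_1$ by an isotopy of $S^2$ that preserves $K$, we may assume that the moves take place in $F$ and that $a'\cap F$ is a spanning arc with the same endpoints as $a$. Now $K\cdot a'=K'\cdot a'=K\cdot a$, so after applying an isotopy of $F$ to the pair we have $a'\cap F=a$. By (R), an isotopy of $V$ carries the lift of $K'$ to $e$. It carries $a\times I$ to a disk over $a$ of weight $h(K',a')$.
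\end{proof}

\section{Comparing Framings}\label{sec:comparing}

Two disks are in \emph{general position} if they are transverse and their intersection misses $e$. For disks over transverse spanning arcs with distinct endpoints, this can be arranged by a small perturbation that changes neither boundaries nor weights.

\begin{lem}\label{lem:circles}
Let $a$ and $a'$ be transverse spanning arcs with distinct endpoints. There are least-weight disks $D$ over $a$ and $D'$ over $a'$, in general position, such that $D\cap D'$ contains no circle.
\end{lem}

\begin{proof}
Choose least-weight disks in general position so that $D\cap D'$ has as few components as possible, and suppose that it contains a circle. Each such circle bounds a subdisk of $D$ and a subdisk of $D'$. Among all these subdisks, of both $D$ and $D'$, choose $E$ to have least weight and, subject to this, to be minimal under inclusion. By symmetry we may assume that $E\subset D'$.

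The interior of $E$ misses $D$. Indeed, it cannot meet an arc of $D\cap D'$, since such an arc avoids $\bdy E$ and ends on $\bdy D'$. A circle in it would bound a smaller subdisk of no greater weight.

Let $E^*$ be the subdisk of $D$ bounded by $\bdy E$. Then $(D-E^*)\cup E$ is an embedded disk over $a$. It has least weight, because $|E|\leq|E^*|$. Push its subdisk $E$ slightly off $D'$, toward the side from which $D-E^*$ arrives at $\bdy E$. This preserves the weight, removes the circle $\bdy E$, and creates no new intersections with $D'$, contrary to our choice.
\end{proof}

We now apply the lemma to two arcs that cross once.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,6} {
  \begin{scope}[xshift=\s cm]
    \draw (-2,-1) -- (2,-1);
    \draw (-2,1) -- (2,1);
    \draw[dashed] (-2,-1) -- (-2,1);
    \draw[dashed] (2,-1) -- (2,1);
    \node[left] at (-2,0) {$b$};
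    \node[right] at (2,0) {$b$};
    \draw[very thick] (0,-1) -- (0,-0.65);
    \draw[very thick] (0,0.65) -- (0,1);
    \node[below] at (0,-1) {$K$};
    \node[above] at (0,1) {$K$};
  \end{scope}
}
\draw[thick,->] (-1,-1) -- (1,1);
\draw[thick,->] (1,-1) -- (-1,1);
\node[above] at (1,1) {$a$};
\node[above] at (-1,1) {$a'$};
\node[right] at (0.1,0) {$x$};
\begin{scope}[xshift=6cm]
  \draw[thick,->] (-1,-1) -- (-0.06,0) -- (-1,1);
  \draw[thick,->] (1,-1) -- (0.06,0) -- (1,1);
  \node[above] at (-1,1) {$\ell$};
  \node[above] at (1,1) {$r$};
\end{scope}
\end{tikzpicture}
\caption{The annulus $F$ cut along $b$, with only the ends of $K$ drawn. Arcs with algebraic heights $n\pm1$ (left) are recombined into two arcs with algebraic height $n$ (right).}
\label{fig:exchange}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Choose a spanning arc $b$ with $K\cdot b=n$ and cut $F$ along it. Identify the result with $[-2,2]\times[-1,1]$ so that the copies of $b$ are the left and right sides and $K\cap F$ runs from $(0,-1)$ to $(0,1)$. Let $a$ be the segment from $(-1,-1)$ to $(1,1)$, and let $a'$ be the segment from $(1,-1)$ to $(-1,1)$. They cross only at the origin $x$. Let $\ell$ be the first half of $a$ followed by the second half of $a'$, and let $r$ be the first half of $a'$ followed by the second half of $a$. See Figure~\ref{fig:exchange}.

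Both $\ell$ and $r$ slide sideways onto $b$ without their endpoints meeting $K$, so $K\cdot\ell=K\cdot r=n$. We obtain $a$ from $\ell$ by sliding the upper endpoint to the right past the end of $K$, and $a'$ from $r$ by sliding the upper endpoint to the left past it. So $K\cdot a$ and $K\cdot a'$ are $n-1$ and $n+1$ in some order.

Take $D$ and $D'$ as in Lemma~\ref{lem:circles}. Their boundaries cross only at $(x,0)$ and $(x,1)$, so $D\cap D'$ is a single arc joining these points. It cuts $D$ into disks $D_0$ and $D_1$, and $D'$ into disks $D_0'$ and $D_1'$, where the subscript $i$ marks the half that meets $\bdy U_i\times I$. Any two of the four halves meet exactly in this arc, which misses $e$. Hence $D_0\cup D_1'$ is a disk over $\ell$ and $D_0'\cup D_1$ is a disk over $r$. By Lemma~\ref{lem:disks},
\[
2f(n)\leq|D_0\cup D_1'|+|D_0'\cup D_1|=|D|+|D'|=f(n-1)+f(n+1).\qedhere
\]
\end{proof}

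\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $h(k)\geq h_+(k)+h_-(k)$ is immediate from the definitions. For the reverse, choose $m$ at which $f$ takes its minimum value $h(k)$. The differences $f(n+1)-f(n)$ are nondecreasing in $n$ by Theorem~\ref{thm:convex}, and they are odd because $f(n)\equiv n\pmod 2$. So they are at least $1$ for $n\geq m$ and at most $-1$ for $n<m$, which gives
$$f(n)\geq h(k)+|n-m|\qquad\text{for all }n.$$
If $(K',a')$ is any shortcut diagram of $k$ and $n=K'\cdot a'$, then
$$2h_\pm(K',a')=h(K',a')\pm n\geq h(k)+|n-m|\pm n\geq h(k)\pm m.$$
Thus $2h_+(k)\geq h(k)+m$ and $2h_-(k)\geq h(k)-m$. Adding these gives $h_+(k)+h_-(k)\geq h(k)$.
\end{proof}

\begin{rem}
Equality must hold in the last two bounds, so $m=h_+(k)-h_-(k)$. Winding a minimal shortcut around an endpoint shows that the bound on $f(n)$ is also attained. Hence $f_k(n)=h(k)+|n-h_+(k)+h_-(k)|$ for all $n$.
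\end{rem}

\end{document}
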